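\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\uQ}{\underline{\mathbb{Q}}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CT}{\mathcal{T}}
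\newcommand{\FM}{\mathfrak{M}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\FI}{\mathfrak{I}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Obs}{\mathcal{O}b}
\newcommand{\git}{/\!\!/}
\newcommand{\HO}{\mathrm{H}}
\newcommand{\HBM}{\mathrm{H}^{\mathrm{BM}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SSupp}{SS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}

\title{Purity beyond 2-Calabi--Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\FM$ be a quasi-smooth stack with good moduli space $p\colon\FM\to\CM$. Davison proved that $p_!\uQ_{\FM}$ is pure if $\FM$ is a stack of objects in a 2-Calabi--Yau category, and Hennecart extended this to stacks with self-dual cotangent complex. We prove purity under a weaker condition on the cone of obstructions, which involves no two-form and no symmetry of tangent spaces. The proof allows coefficients, and shows that Hamiltonian reduction preserves purity on singular symplectic varieties.

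We deduce purity of the Borel--Moore homology of all stacks of semistable sheaves on weak del Pezzo surfaces, and of stacks of semistable Higgs bundles twisted by a general line bundle of degree $2g-2$. A numerically trivial canonical class is not enough for purity. We determine exactly when $p_!\uQ_{\FM}$ is pure for Higgs bundles twisted by any line bundle of degree $2g-2$, and for sheaves with positive Mukai square on generically polarised Enriques and bielliptic surfaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Two-dimensional categories}
A stack $\FM$ of objects in a category of homological dimension two is usually singular, and its constant sheaf usually has several weights. Davison \cite{Da21} showed that for a 2-Calabi--Yau (2CY) category these weights disappear on passing to the good moduli space $p\colon\FM\to\CM$: the complex of mixed Hodge modules $p_!\uQ_{\FM}$ is pure. The decomposition theorem therefore holds for $p$, and $\HBM(\FM,\BQ)$ is pure when $\CM$ is proper. Hennecart \cite{He24} proved the same for all derived stacks with self-dual cotangent complex, settling a conjecture of Halpern-Leistner \cite[Conj.~4.4]{HL16}.

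In this paper we prove purity without self-duality, and with coefficients other than the constant sheaf. Three families of examples motivate this.

\begin{enumerate}
\item Let $S$ be a smooth connected quasiprojective surface, with an ample class on a compactification. Let $\CM$ be an open subscheme of the moduli space of compactly supported Gieseker semistable sheaves with a fixed Hilbert polynomial, and let $\FM$ be its preimage in the moduli stack. We call a sheaf $E$ \emph{invariant} if $E\otimes\omega_S\cong E$. We will consider two conditions.
\begin{itemize}
\item[(a)] The line bundle $\omega_S^{-1}$ is nef on the support of every sheaf in $\FM$.
\item[(b)] If $E'$ is an invariant direct summand of a polystable sheaf in $\FM$, then $\omega_S$ is trivial on a Zariski neighbourhood of the support of $E'$.
\end{itemize}
The hypothesis in \cite[\S7.2]{Da21} is that $\omega_S$ is trivial near the whole support of every sheaf in $\FM$. It implies both conditions.

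\item Let $C$ be a smooth projective curve of genus $g\geq2$, and let $L$ be a line bundle of degree $2g-2$. We write $\FM^L_{r,d}$ for the stack of semistable pairs $(V,\,V\to V\otimes L)$ of rank $r\geq 1$ and degree $d$. We write $m\in\{1,2,\ldots,\infty\}$ for the order of $\omega_C\otimes L^{-1}$, and set $r_0=r/\gcd(r,d)$. The category is 2CY only if $m=1$. We use the convention $\lcm(\infty,r_0)=\infty$.

\item Let $X$ be an affine Poisson variety with finitely many symplectic leaves, each a locally closed subvariety. Any affine variety with symplectic singularities is an example \cite{Ka06}. Let a connected reductive group $G$ act on $X$ with moment map $\mu\colon X\to\Fg^*$, and set $\FM=\mu^{-1}(0)/G$. If $X$ is singular, the natural coefficient system on $\FM$ is the restriction of the intersection complex of $X$.
\end{enumerate}

\subsection{Hodge theoretic results}
We begin with the global statement.

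\begin{thmx}[Corollaries \ref{global_surface} and \ref{global_Higgs}]\label{thmA}
The mixed Hodge structure on $\HBM(\FM,\BQ)$ is pure in each of the following cases.
\begin{enumerate}
\item $\FM$ is the stack of semistable sheaves with fixed Chern character on a projective surface, and \textup{(a)} and \textup{(b)} hold. This includes every Chern character and every polarisation on a weak del Pezzo surface.
\item $\FM=\FM^L_{r,d}$ and $\lcm(m,r_0)>r$. This includes all $r$ and $d$ if $\omega_C\otimes L^{-1}$ is not torsion.
\end{enumerate}
\end{thmx}

\subsubsection{}\label{setting}
Theorem \ref{thmA} follows from a local result. Let $\FM$ be the classical truncation of a quasi-smooth derived stack of finite type. Assume that $\FM$ has affine diagonal and a good moduli space $p\colon\FM\to\CM$. Let $\BL$ be the restriction to $\FM$ of the derived cotangent complex. The obstruction sheaf and the associated cone are
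\[
\Obs=h^1(\BL^{\vee}),\qquad \FS=\Spec_{\FM}\Sym(\Obs).
\]
A point of $\FS$ is a point $x$ of $\FM$ together with a linear form $\eta$ on the obstruction space at $x$. For a torus $A$, set $\FM^A=\mathrm{Map}(\mathrm{B}A,\FM)$. A subtorus $A\subset\Aut(x)$ determines a point of $\FM^A$, which we also call $x$.

\begin{definition}\label{toral_stack}
The stack $\FM$ has \emph{toral obstructions} if for every closed point $z=(x,\eta)$ of $\FS$ there is a torus $A\subset\Aut(z)$, possibly trivial, such that
\begin{itemize}
\item[(T1)] $x$ is a closed point of $\FM$;
\item[(T2)] $A$ acts trivially on the tangent space of $\FS_{\mathrm{red}}$ at $z$;
\item[(T3)] $\eta$ extends to a homomorphism $\Obs|_{\FM^A}\to\CO_{\FM^A}$ on a neighbourhood of $x$ in $\FM^A$.
\end{itemize}
\end{definition}

At a closed point with $\eta=0$ we can always take $A$ trivial. In a 2CY category $\eta$ is an endomorphism, and $A$ is the torus that it generates. Smooth stacks and stacks with self-dual cotangent complex have toral obstructions (Proposition \ref{selfdual}), and so do the stacks in Theorem \ref{thmA}, which in general are of neither kind.

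\begin{thmx}[Corollary \ref{stack_purity}]\label{thmB}
If $\FM$ has toral obstructions, then $p_!\uQ_{\FM}$ is pure. If moreover $\CM$ is proper, then $\HBM(\FM,\BQ)$ is pure.
\end{thmx}

\subsubsection{}
We prove Theorem \ref{thmB} with coefficients in a pure complex (Theorem \ref{main}). For Hamiltonian reductions this has the following consequence.

\begin{thmx}[\S\ref{sec:symplectic}]\label{thmC}
In example \textup{(3)}, let $\CF$ be a pure $G$-equivariant complex on $X$ whose underlying cohomology sheaves are locally constant on the symplectic leaves. Let $p\colon\mu^{-1}(0)/G\to\mu^{-1}(0)\git G$ be the quotient map. Then $p_!(\CF|_{\mu^{-1}(0)})$ is pure. In particular this holds for the intersection complex of $X$.
\end{thmx}

\subsection{The limits of purity}
One might hope that (a) alone implies purity, or at least that a numerically trivial canonical class does. This is false, both locally and globally (Example \ref{nodal}). In the following cases our criterion gives exactly the range in which local purity holds.

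\begin{thmx}[\S\ref{sec:Higgs} and \S\ref{sec:Enriques}]\label{thmD}
\leavevmode
\begin{enumerate}
\item For $\FM=\FM^L_{r,d}$, the complex $p_!\uQ_{\FM}$ is pure if and only if $L\cong\omega_C$ or $\lcm(m,r_0)>r$.
\item Let $S$ be an Enriques or bielliptic surface. Assume that $\chi(E',E')<0$ for every nonzero summand $E'$ of a polystable sheaf in $\FM$. Then $p_!\uQ_{\FM}$ is pure if and only if no such summand is invariant.
\end{enumerate}
\end{thmx}

The assumption in (2) holds if the Mukai vector has positive square and the polarisation is generic, in the sense that all summands have proportional Chern characters.

For general stacks, having toral obstructions is sufficient for purity but not necessary, as $\Spec\BC[t]/(t^2)$ shows. We do not give a necessary and sufficient condition in general. We also make no claim about cohomological amplitude: the degree bounds in \cite[Thm.~B]{Da21} already fail for smooth stacks.

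\subsection{The source of purity}
Locally $\FM$ is the zero locus of a section, and $\FS$ is the critical locus of a function $f$. We push the vanishing cycles of $f$ forward to the good moduli space of $\FS$. The cohomology modules $\CQ^j$ of the result are self-dual, and dimensional reduction bounds their weights along the zero section. As a consequence, $\CQ^j$ is pure as soon as it is pure modulo a submodule supported on the zero section.

We find this submodule using the action of $\HO^*(\mathrm{B}G)$ on $\bigoplus_j\CQ^j$, where $G$ is the group in the local presentation. Localisation and induction on $\dim G$ show that all of the impurity lies in the part killed by classes of high degree. By (T2), this part vanishes at the points where $A$ is nontrivial. By (T3), the remaining points lie in directions along which $\CQ^j$ is constant.

\subsection{Relation with earlier work}
The closest results are those of Davison \cite{Da21} and Hennecart \cite{He24}; see also \cite{BDIKP25,HK25} for $0$-shifted symplectic stacks. Their proofs go through cohomological integrality theorems for symmetric stacks, followed by a support lemma for BPS sheaves. We use neither, and we do not use formality. We do rely on Kinjo's theorem \cite{Ki24} that good moduli space morphisms preserve purity, which covers smooth stacks. For zero-dimensional sheaves, Davison's theorem has been strengthened in another direction, to Quot schemes, in \cite{JKMRS26}.

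Several ideas in the proof are borrowed. Playing self-duality of vanishing cycles against a one-sided weight bound is the method of \cite{DMSS15,Da20}, and the case in which every $A$ is trivial is close to \cite{DMSS15}. That a trivially acting subgroup forces positive depth goes back to Duflot \cite{Du81}. Our use of (T3) adapts the cone reduction of Kiem and Li \cite{KL13}. Vanishing cycles of Hamiltonians on Poisson varieties were studied by Finkelberg and Kubrak \cite{FK15}.

\subsection{Structure of the paper}
In \S\ref{sec:Hodge} we recall the Hodge theory that we need and prove three lemmas. In \S\ref{sec:local} we set up the local models. The purity theorem is proved in \S\ref{sec:purity}. The applications and the converse results are in \S\ref{sec:applications}.

\subsection{Notations and conventions}
\begin{itemize}
\item We work over $\BC$. Varieties are reduced and may be reducible. We write $X/G$ for the quotient stack, $X\git G$ for the affine quotient, and $G^A$ for the centraliser of $A$ in $G$.
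\item Complexes are complexes of mixed Hodge modules \cite{Sa90}, extended to stacks as in \cite{Tu24}, and functors are derived. We write $\CH^j$ for their cohomology modules, and $h^j$ for cohomology of coherent complexes.
\item A complex $\CK$ has weights $\leq n$ if each $\CH^j\CK$ has weights $\leq n+j$, and similarly for $\geq n$. It is \emph{pure} if each $\CH^j\CK$ is pure of weight $j$. Intersection complexes are shifted so as to be pure in this sense.
\item A $G$-equivariant complex on $X$ is a bounded complex on $X/G$. Its degrees and weights are measured on $X$.
\end{itemize}

\section{Hodge theory}\label{sec:Hodge}

\subsection{Weights}
The functors $q^*$ and $q_!$ preserve upper bounds on weights, while $q^!$ and $q_*$ preserve lower bounds. Purity is \'etale local, and is stable under extensions, summands and Verdier duality. A pure complex on a variety is the sum of its shifted cohomology modules. A pure Hodge module $\CP$ of weight $n$ is polarisable, so that $\BD\CP\cong\CP(n)$.

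\begin{lemma}\label{sandwich}
Let $o\colon B\to Y$ be a closed embedding of varieties. Let $\CP$ be a mixed Hodge module on $Y$ such that $\BD\CP\cong\CP(n)$ and $o^*\CP$ has weights $\geq n$. Suppose that $\CT\subset\CP$ is supported on $B$, and that $\CP/\CT$ is pure of weight $n$. Then $\CP$ is pure of weight $n$.
\end{lemma}
\begin{proof}
By duality, $o^!\CP$ has weights $\leq n$. The largest submodule of $\CP$ supported on $B$ is $o_*\CH^0o^!\CP$, so $\CT$ has weights $\leq n$. Hence $\CP$ has weights $\leq n$. By self-duality it also has weights $\geq n$.
\end{proof}

\subsection{Vanishing cycles}
For a regular function $f$ we write $\phi_f$ for the \emph{unipotent} vanishing cycle functor, denoted $\phi_{f,1}$ in \cite{Sa90}. It is exact, and commutes with Verdier duality and smooth pullback. We use three further results.

\begin{theorem}[{Kinjo \cite[Thm.~1.1 and Appendix A]{Ki24}}]\label{Kinjo}
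Let a reductive group $G$ act on an affine variety $Z$. Direct image along $Z/G\to Z\git G$ preserves purity, and commutes with $\phi_f$ for every invariant function $f$.
\end{theorem}

\begin{theorem}[{Dimensional reduction \cite[Thm.~A.1]{Da17}}]\label{dimred}
Let $s\colon X\to U$ be a morphism from a variety to a vector space, with zero locus $i\colon M\to X$. Let $\pi\colon X\times U^*\to X$ be the projection, and set $f(x,\eta)=\langle\eta,s(x)\rangle$. For every complex $\CF$ on $X$ there is a natural isomorphism $\pi_*\phi_f\pi^*\CF\cong i_*i^!\CF$.
\end{theorem}

This is the unipotent part of the Verdier dual of the statement in \cite{Da17}. It is induced by a natural transformation, and so it also holds equivariantly.

The third result concerns singular supports. Let $\CK$ be a complex on a smooth variety. The formula for the characteristic cycle of nearby cycles \cite{Gi86,BMM94} implies that
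\begin{equation}\label{SS}
\SSupp(\phi_f\CK)\subset\overline{\{\zeta+c\,df\;:\;\zeta\in\SSupp(\CK),\ c\in\BC\}}.
\end{equation}

\subsection{Torus actions}

\subsubsection{Contraction}
Let $Y$ be an affine variety whose ring of functions is non-negatively graded, and let $B$ be the spectrum of the degree zero part. Write $\varpi\colon Y\to B$ for the projection and $o\colon B\to Y$ for the inclusion. If the constructible complex underlying $\CK$ is $\BR_{>0}$-equivariant, restriction gives an isomorphism
\begin{equation}\label{contraction}
\varpi_*\CK\cong o^*\CK;
\end{equation}
see \cite[Prop.~3.7.5]{KS90}.

\subsubsection{Hyperbolic localisation}
Let $G$ be a reductive group acting on an affine variety $Z$, and let $\lambda$ be a cocharacter of $G$. Let $Z^{\lambda}\xrightarrow{a}Z^+\xrightarrow{b}Z$ be the closed embeddings of the fixed and attracting loci. For an equivariant complex $\CK$ we set $\Phi_{\lambda}\CK=a^!b^*\CK$. This complex is equivariant for the centraliser of $\lambda$. By Braden's theorem \cite{Br03}, $\Phi_\lambda$ preserves purity, and by \cite{Ri19} it commutes with vanishing cycles of invariant functions. See \cite{De22} for the versions of these theorems for mixed Hodge modules.

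\subsubsection{Equivariant cohomology}
Keep $G$ and $Z$ as above, and fix an invariant morphism from $Z$ to a variety $Y$. Set
\[
\CH^j_G(\CK)=\CH^j\big((Z/G\to Y)_*\CK\big),\qquad \CH_G(\CK)=\bigoplus_j\CH^j_G(\CK),\qquad I_G(\CK)=\bigoplus_{w\neq j}\Gr^W_w\CH^j_G(\CK).
\]
A class of degree $2k$ in $R_G=\HO^*(\mathrm{B}G,\BQ)$ acts by morphisms $\CH^j_G(\CK)\to\CH^{j+2k}_G(\CK)(k)$. Thus $\CH_G(\CK)$ and $I_G(\CK)$ are graded $R_G$-modules. The direct image of $\CK$ is pure if and only if $I_G(\CK)=0$. Let $T\subset G$ be a maximal torus.

\begin{lemma}\label{groups}
\leavevmode
\begin{enumerate}
\item The $R_G$-module $\CH_G(\CK)$ is a summand of $\CH_T(\CK)$. If $G$ is connected, then $I_G(\CK)=0$ if and only if $I_T(\CK)=0$.
\item Suppose that a subtorus $\BC^*\subset T$ acts trivially on $Z$, and that $\CK$ descends to a $T/\BC^*$-equivariant complex. Then $\CH_T(\CK)\cong\CH_{T/\BC^*}(\CK)[u]$, with $u$ of degree two. Every homogeneous class in $R_T$ with nonzero restriction to $\BC^*$ acts injectively on $\CH_T(\CK)$.
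\end{enumerate}
\end{lemma}
\begin{proof}
For connected $G$, the Leray--Hirsch theorem gives $\CH_T(\CK)\cong\CH_G(\CK)\otimes_{R_G}R_T$, and $R_T$ is free over $R_G$. In general, $\CH_G(\CK)$ is a summand of $\CH_{G^{\circ}}(\CK)$ by transfer. For (2), split $T$ as a product and apply the K\"unneth formula. A class as in the statement is a nonzero multiple of a monic polynomial in $u$.
\end{proof}

An equivariant mixed Hodge module descends to the quotient by any connected normal subgroup that acts trivially. So the descent hypothesis in (2) is automatic when $\CK$ is concentrated in one degree.

The next lemma is a form of the localisation theorem \cite{AB84}.

\begin{lemma}\label{localisation}
\leavevmode
\begin{enumerate}
\item If $I_T(\Phi_{\lambda}\CK)=0$ for every nontrivial cocharacter $\lambda$ of $T$, then $I_T(\CK)$ is annihilated by all classes of sufficiently high degree.
\item For every cocharacter $\lambda$ of $T$, the morphism $\CH_T(\BD\uQ_{Z^{\lambda}})\to\CH_T(\BD\uQ_Z)$ is injective.
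\end{enumerate}
\end{lemma}
\begin{proof}
Embed $Z$ in a $T$-module $V$, and let $e_\lambda\in R_T$ be the product of the weights of $V/V^{\lambda}$. This Euler class vanishes on the open set $Z\setminus Z^{\lambda}$. It therefore acts by zero on any complex obtained from this open set by $!$- or $*$-extension.

(1) The cones of both morphisms in
\[
\CK\longrightarrow b_*b^*\CK\longleftarrow b_*a_*\Phi_{\lambda}\CK
\]
are of this kind. So the kernels and cokernels of the induced maps on $\CH_T$ are killed by $e_{\lambda}$. Since $\Gr^W$ is exact, $e_{\lambda}^2$ kills $I_T(\CK)$ for every nontrivial $\lambda$.

Let $0\neq\xi\in\Lie T$. The weights of $V$ that vanish on $\xi$ cut out a nonzero rational subspace of $\Lie T$. A general cocharacter $\lambda$ in this subspace satisfies $V^{\lambda}=V^{\xi}$, so that $e_{\lambda}(\xi)\neq0$. Thus the annihilator of $I_T(\CK)$ is a homogeneous ideal with no zero outside the origin, and the Nullstellensatz applies.

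(2) We may assume that $\lambda$ is nontrivial. The kernel is killed by $e_\lambda$, which acts injectively on the source by Lemma \ref{groups}(2).
\end{proof}

\section{Local structure of quasi-smooth stacks}\label{sec:local}

\subsection{Charts}
A \emph{chart} $(G,X,U,s)$ consists of a reductive group $G$, an affine $G$-variety $X$, a finite-dimensional $G$-module $U$, and an equivariant morphism $s\colon X\to U$. We allow $X$ to be singular. Let $i\colon M\to X$ be the zero scheme of $s$, and let $\pi$ and $f$ be as in Theorem \ref{dimred}. We write
\[
p\colon M/G\to B=X\git G,\qquad \tilde p\colon (X\times U^*)/G\to Y=(X\times U^*)\git G.
\]
Scaling $U^*$ contracts $Y$ onto its zero section $o\colon B\to Y$. For an equivariant complex $\CF$ on $X$ we set
\[
\varphi(\CF)=\phi_f\pi^*\CF.
\]
The functor $\varphi$ is exact up to a shift. The complex $\varphi(\CF)$ is supported on $M\times U^*$. Since $f$ is homogeneous, the underlying constructible complex is $\BR_{>0}$-equivariant.

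A torus $A\subset G$ determines the \emph{fixed chart} $(G^A,X^A,U^A,s|_{X^A})$. We will use two results of Luna \cite{Lu75}, valid for any affine $G$-variety $Z$. The morphism $Z^A\git G^A\to Z\git G$ is finite, and a point of $Z^A$ has closed $G^A$-orbit if and only if it has closed $G$-orbit.

\subsection{Cosections}
Let $x\in M$ have closed orbit. By ``near $x$'' we mean on the preimage of an affine neighbourhood of its image in $B$. Every invariant open neighbourhood of $x$ contains such a set.

\begin{definition}\label{cosection}
A \emph{cosection} of a chart is an equivariant morphism $\sigma\colon X\to U^*$ such that
\[
\ord_t\big(\langle\sigma,s\rangle\circ\gamma\big)>\ord_t(s\circ\gamma)
\]
for every arc $\gamma\colon\Spec\BC[[t]]\to X$ with $\gamma(0)\in M$ and $s\circ\gamma\neq0$.
\end{definition}

Cosections form a vector space. The inequality holds if $\langle\sigma,s\rangle=0$. It also holds if $X$ is smooth and the one-form $\langle\sigma,ds\rangle$ has coefficients in the ideal of $M$. In that case $\langle\sigma,s\rangle\circ\gamma$ vanishes at $t=0$, and its derivative has order at least $\ord_t(s\circ\gamma)$.

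\begin{lemma}\label{translation}
Let $\sigma_1,\ldots,\sigma_k$ be cosections that are linearly independent at every point. For every $\CF$, the constructible cohomology sheaves of $\varphi(\CF)$ are constant on the orbits of the $\BA^k$-action $(x,\eta)\mapsto(x,\eta+\sum_l t_l\sigma_l(x))$.
\end{lemma}
\begin{proof}
Embed $X$ in an affine space $V$, and extend $s$ and the $\sigma_l$ to $V$. By \cite[Prop.~5.4.5]{KS90} it is enough to show that $\SSupp(\varphi(\CF))$ annihilates the vertical vector field on $V\times U^*$ defined by each $\sigma_l$.

By \eqref{SS} and curve selection, a covector in $\SSupp(\varphi(\CF))$ is the limit at $t=0$ of $\zeta(t)+c(t)\,df$. Here $c(t)$ is a Laurent series, and $\zeta(t)\in\SSupp(\pi^*\CF)$ lies over an arc $(\gamma(t),\eta(t))$ in $X\times U^*$ with $\gamma(0)\in M$. The covector $\zeta(t)$ vanishes on vertical vectors. So the vertical component of $\zeta(t)+c(t)\,df$ is $c(t)s(\gamma(t))$, which must have a finite limit. By Definition \ref{cosection}, its pairing with $\sigma_l(\gamma(t))$ tends to zero.
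\end{proof}

\subsection{Toral subvarieties}

\begin{definition}\label{toral}
A closed $G$-stable subvariety $\Sigma\subset M\times U^*$ is \emph{toral} if for every $z=(x,\eta)\in\Sigma$ with closed orbit there is a torus $A\subset G_z$ such that
\begin{itemize}
\item[(T1)] the orbit of $x$ is closed;
\item[(T2)] $A$ acts trivially on $N_z=T_z\Sigma/\Fg\cdot z$;
\item[(T3)] $\eta=\sigma(x)$ for a cosection $\sigma$ of the fixed chart of $A$, defined near $x$.
\end{itemize}
\end{definition}

The induction in \S\ref{sec:purity} depends on the following property.

\begin{lemma}\label{heredity}
Let $\Sigma$ be toral, let $A_0\subset G$ be a torus, and set $H=G^{A_0}$. Then $\Sigma^{A_0}$, with its reduced structure, is toral for the chart $(H/A_0,X^{A_0},U^{A_0},s|_{X^{A_0}})$.
\end{lemma}
\begin{proof}
Let $z=(x,\eta)\in\Sigma^{A_0}$ have closed $H$-orbit. By Luna's criterion its $G$-orbit is closed. Hence $Gx$ is closed, and so is $Hx$.

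Choose $A$ and $\sigma$ as in Definition \ref{toral}. After conjugating them by an element of $G_z$, we may assume that $A$ and $A_0$ lie in a common maximal torus of $G_z$. Then $A\subset H_z$. Since $(\Fg\cdot z)^{A_0}=\Lie(H)\cdot z$, the space $T_z(\Sigma^{A_0})/\Lie(H)\cdot z$ embeds in $N_z$, so $A$ acts trivially on it. By equivariance, $\sigma$ maps points fixed by $A_0$ to vectors fixed by $A_0$. It therefore restricts to a cosection on $X^{AA_0}$ near $x$. The image of $A$ in $H/A_0$ is the required torus.
\end{proof}

Conditions (T1) and (T2) are automatic when linear forms on obstruction spaces are infinitesimal automorphisms.

\begin{lemma}\label{automorphisms}
Let $\Sigma\subset M\times U^*$ be a closed $G$-stable subvariety. Let $\rho\colon\Sigma\to\Fg$ be an equivariant morphism such that $(x,\eta)\mapsto(x,\rho(x,\eta))$ is a closed embedding of $\Sigma$ in $\{(x,\xi)\in X\times\Fg:\xi\cdot x=0\}$. Let $z=(x,\eta)\in\Sigma$ have closed orbit. Then $\xi=\rho(z)$ is semisimple, and \textup{(T1)} and \textup{(T2)} hold for the smallest torus $A$ with $\xi\in\Lie A$.
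\end{lemma}
\begin{proof}
Embed $X$ in a $G$-module $V$, and regard $\Sigma$ as a subvariety of $V\times\Fg$. Then $\rho(z')\cdot z'=0$ for all $z'\in\Sigma$. The element $\xi$ is central in the Lie algebra of the reductive group $G_z$. So it is semisimple, and $A\subset G_z$.

Differentiating the identity $\rho(z')\cdot z'=0$ along $v\in T_z\Sigma$ gives
\[
\xi\cdot v=-d\rho(v)\cdot z\in\Fg\cdot z.
\]
Hence $\xi$ acts trivially on $N_z$, and so does $A$. Finally, $G^Ax\times\{\xi\}$ is the intersection of $Gz$ with $X\times\{\xi\}$, and so it is closed. By Luna's criterion, $Gx$ is closed.
\end{proof}

\subsection{\'Etale neighbourhoods}\label{nbhd}
Let $\FM$ be as in \S\ref{setting}. By \cite[Thm.~4.12]{AHR20} and \cite[\S4.2]{HL20}, after \'etale base change on $\CM$ the derived stack becomes the quotient by $G$ of the derived zero locus of $s$, for a chart $(G,X,U,s)$ with $X$ smooth. In this chart $\Obs$ is the cokernel of $ds|_M$, and $\FS=\mathrm{Crit}(f)/G$. The complex $\varphi(\uQ_X)$ is supported on $\Sigma=\mathrm{Crit}(f)_{\mathrm{red}}$.

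\begin{lemma}\label{stack_to_chart}
If $\FM$ has toral obstructions, then $\Sigma$ is toral.
\end{lemma}
\begin{proof}
\'Etale base change on $\CM$ preserves closed points, stabilisers and tangent spaces. This gives (T1) and (T2). The homomorphism in (T3) is a $G^A$-equivariant morphism $\sigma\colon M^A\to(U^*)^A$, defined near $x$, such that $\langle\sigma,ds\rangle$ vanishes on the scheme $M^A$. This scheme is the zero scheme of $s$ in the smooth variety $X^A$. By reductivity, $\sigma$ extends equivariantly to $X^A$ near $x$. The extension is a cosection by the remark after Definition \ref{cosection}.
\end{proof}

\section{Purity}\label{sec:purity}

\subsection{The local purity theorem}

\begin{theorem}\label{main}
Let $(G,X,U,s)$ be a chart, and let $\CF$ be a pure $G$-equivariant complex on $X$. Assume that $\varphi(\CF)$ is supported on a toral subvariety $\Sigma$. Then the complexes
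\[
\tilde p_*\varphi(\CF),\qquad p_*i^!\CF,\qquad p_!i^*\CF
\]
are pure.
\end{theorem}
\begin{proof}
By \eqref{contraction} and Theorem \ref{dimred},
\begin{equation}\label{zero_section}
o^*\tilde p_*\varphi(\CF)\cong p_*i^!\CF.
\end{equation}
The right hand side has weights $\geq0$. If $\tilde p_*\varphi(\CF)$ is pure, the left hand side has weights $\leq0$, and so $p_*i^!\CF$ is pure. Applying this to $\BD\CF$, which satisfies the same hypothesis, gives purity of $p_!i^*\CF$.

It remains to prove that $\tilde p_*\varphi(\CF)$ is pure. We use induction on $\dim G$; the argument below also covers the trivial group. The variety $\Sigma$ is toral for $G^{\circ}$, so by Lemma \ref{groups}(1) we may assume that $G$ is connected. Since $\varphi$ is exact up to a shift, and purity is stable under extensions, we may assume that $\CF$ is concentrated in one degree. Then so is $\varphi(\CF)$. Set
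\[
\CQ^j=\CH^j\big(\tilde p_*\varphi(\CF)\big).
\]

\smallskip
\noindent\emph{Step 1: self-duality and weights along the zero section.}
By Theorem \ref{Kinjo}, the complex $\tilde p_*\pi^*\CF$ is pure, and applying $\phi_f$ to it gives $\tilde p_*\varphi(\CF)$. So $\tilde p_*\varphi(\CF)\cong\bigoplus_j\CQ^j[-j]$, and $\CQ^j$ is obtained by applying $\phi_f$ to a pure Hodge module of weight $j$. Together with \eqref{zero_section}, this shows that
\begin{equation}\label{step1}
\BD\CQ^j\cong\CQ^j(j),\qquad o^*\CQ^j\text{ has weights }\geq j.
\end{equation}

\smallskip
\noindent\emph{Step 2: the impurity is torsion.}
Let $\lambda$ be a nontrivial cocharacter of a maximal torus $T\subset G$. Let $A_0$ be its image, and set $H=G^{A_0}$. Since $\Phi_\lambda$ commutes with $\phi_f$, we have
\[
\Phi_{\lambda}\varphi(\CF)\cong\varphi(\Phi_{\lambda}\CF)(-e)[-2e].
\]
Here $e$ is the number of positive weights of $\lambda$ on $U^*$, and the right hand side is formed in the fixed chart.

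The complex $\Phi_{\lambda}\CF$ is pure. Each of its shifted cohomology modules $\CF'=\CH^l(\Phi_{\lambda}\CF)[-l]$ is pure and $H/A_0$-equivariant, and $\varphi(\CF')$ is supported on $\Sigma^{A_0}$. By Lemma \ref{heredity}, the induction hypothesis applies to $\CF'$. The morphism $(X\times U^*)^{A_0}\git H\to Y$ is finite, so the direct image of $\varphi(\CF')$ to $Y$ is pure, that is, $I_{H/A_0}(\varphi(\CF'))=0$. Lemma \ref{groups} gives $I_T(\varphi(\CF'))=0$, and hence $I_T(\Phi_{\lambda}\varphi(\CF))=0$.

By Lemmas \ref{localisation}(1) and \ref{groups}(1), there is an $N>0$ such that every homogeneous $c\in R_G$ of degree at least $N$ kills $I_G(\varphi(\CF))$. Let $\CT^j\subset\CQ^j$ be the intersection of the kernels of all such classes. By exactness of $\Gr^W$, the image of $\CQ^j$ under each such $c$ is pure of weight $j$. Since $\CQ^j$ has finite length, $\CQ^j/\CT^j$ embeds in a finite sum of these images. Thus
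\begin{equation}\label{step2}
\CQ^j/\CT^j\text{ is pure of weight }j.
\end{equation}
The support of $\CT^j$ is Zariski closed and $\BR_{>0}$-stable, so it is $\BC^*$-stable.

\smallskip
\noindent\emph{Step 3: the support of the torsion.}
Let $z\in\Sigma$ have closed orbit, and suppose that (T2) holds at $z$ for a nontrivial torus $A$. We claim that $\CT^j$ vanishes near the image of $z$ in $Y$.

Luna's slice theorem \cite{Lu73} provides an affine $G_z$-stable subvariety $W\subset\Sigma$ through $z$, with $T_zW\cong N_z$. The morphism $W\git G_z\to\Sigma\git G$ is \'etale, and $W/G_z$ is the base change of $\Sigma/G$ along it. The torus $A$ acts trivially on $T_zW$. Hence it acts trivially on the completed local ring at $z$, and so on every irreducible component of $W$ through $z$. After shrinking $W\git G_z$, we may assume that $A$ acts trivially on $W$.

The pullback of $\bigoplus_j\CQ^j$ to $W\git G_z$ is $\CH_{G_z}(\varphi(\CF)|_W)$, and $\varphi(\CF)|_W$ is concentrated in one degree. Choose a subtorus $\BC^*\subset A$, and a maximal torus of $G_z$ containing it. A nonzero semisimple element of $\Fg$ is not in the nilpotent cone. So some homogeneous $c\in R_G$ of positive degree has nonzero restriction to $\BC^*$, and after taking a power we may assume that $\deg c\geq N$. By Lemma \ref{groups}, $c$ acts injectively on $\CH_{G_z}(\varphi(\CF)|_W)$. Since $c$ kills $\CT^j$, the claim follows.

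\smallskip
\noindent\emph{Step 4: removing the constant directions.}
Fix $j$ and a point $y\in B$. We show that $\CQ^j$ is pure of weight $j$ over a neighbourhood of $y$. Let $x_0$ be a point of the closed orbit over $y$. We may assume that $x_0\in M$, since otherwise $\CQ^j$ vanishes over a neighbourhood of $y$.

Choose cosections $\sigma_1,\ldots,\sigma_k$, defined near $x_0$, whose values at $x_0$ form a basis of the space of values of all such cosections. These values are fixed by the reductive group $G_{x_0}$, so there are vectors in $U^{G_{x_0}}$ dual to them. As $Gx_0$ is closed, these vectors extend to equivariant morphisms $u_1,\ldots,u_k\colon X\to U$. The matrix of invariant functions $\langle\sigma_l,u_{l'}\rangle$ is the identity at $y$. We shrink $B$ so that it is invertible everywhere.

Now $X\times U^*$ is the direct sum of the annihilator of the $u_l$ and the trivial bundle spanned by the $\sigma_l$. This gives a $\BC^*$-equivariant decomposition $Y=Y_1\times\BA^k$. Let $q\colon Y\to Y_1$ be the projection, and let $o_1\colon B\to Y_1$ be the zero section.

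By Lemma \ref{translation}, $\CQ^j\cong q^*\CP[k]$ for a mixed Hodge module $\CP$ on $Y_1$. A submodule of such a pullback is again a pullback, so $\CT^j=q^*\CT[k]$ for some $\CT\subset\CP$. Set $n=j-k$. By \eqref{step1} and \eqref{step2}, we have $\BD\CP\cong\CP(n)$, the complex $o_1^*\CP$ has weights $\geq n$, and $\CP/\CT$ is pure of weight $n$.

Consider a point of the support of $\CT^j$ lying over $y$. It is the image of some $z=(x,\eta)\in\Sigma$ with closed orbit. By (T1) we may take $x=x_0$. By Step 3, the torus attached to $z$ in Definition \ref{toral} is trivial. By (T3), $\eta$ then lies in the span of the $\sigma_l(x_0)$.

It follows that the support of $\CT$ meets the fibre of $Y_1$ over $y$ at most in $o_1(y)$. This support is a closed cone, and its projectivisation is proper over $B$. After shrinking $B$ once more, $\CT$ is therefore supported on $o_1(B)$. By Lemma \ref{sandwich}, $\CP$ is pure of weight $n$, and so $\CQ^j$ is pure of weight $j$.
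\end{proof}

\subsection{Results on global cohomology}
The following corollary contains Theorem \ref{thmB}.

\begin{corollary}\label{stack_purity}
Let $\FM$ have toral obstructions. Then $p_!\uQ_{\FM}$ is pure. Moreover $\HBM(\FM,\BQ)$ is pure in either of the following cases.
\begin{enumerate}
\item The space $\CM$ is proper.
\item There is a $\BC^*$-action on $\FM$, and a proper equivariant morphism from $\CM$ to a vector space with positive weights.
\end{enumerate}
\end{corollary}
\begin{proof}
The first statement is \'etale local on $\CM$. It follows from Lemma \ref{stack_to_chart} and Theorem \ref{main}, with $\CF=\uQ_X$. Dually, $p_*\BD\uQ_{\FM}$ is pure, and proper direct images preserve purity. This proves (1). In case (2), $\HBM(\FM,\BQ)$ is the cohomology of a pure equivariant complex on the vector space, so it has weights $\geq0$. By \eqref{contraction} it is also the stalk of this complex at the origin, so it has weights $\leq0$.
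\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Self-dual stacks revisited}
We first check that Theorem \ref{thmB} contains the purity theorems for $p_!\uQ_{\FM}$ in \cite{Da21,He24}. Stacks of objects in 2CY categories are $0$-shifted symplectic \cite{BD21}, so their cotangent complexes are self-dual.

\begin{proposition}\label{selfdual}
If $\Obs$ is a direct summand of $h^1(\BL)$, then $\FM$ has toral obstructions. This applies if $\Obs=0$, and if $\BL\cong\BL^{\vee}$.
\end{proposition}
\begin{proof}
The cone $\FI=\Spec_{\FM}\Sym(h^1(\BL))$ parametrises pairs $(x,\xi)$ with $\xi\in\Lie\Aut(x)$. The hypothesis gives a closed embedding $\FS\to\FI$ over $\FM$, together with a retraction $\FI\to\FS$. Let $(x,\eta)$ be a closed point of $\FS$, with image $(x,\xi)$. Lemma \ref{automorphisms}, applied in a chart, gives a torus $A$ with $\xi\in\Lie A$ for which (T1) and (T2) hold. The element $\xi$ defines a section of $\FI$ over $\FM^A$. Composing it with the retraction gives the extension of $\eta$ required in (T3).
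\end{proof}

\subsection{Singular symplectic varieties}\label{sec:symplectic}

\begin{proof}[Proof of Theorem \ref{thmC}]
We apply Theorem \ref{main} to the chart $(G,X,\Fg^*,\mu)$. Write $\mu_{\xi}=\langle\xi,\mu\rangle$, so that $f(x,\xi)=\mu_\xi(x)$, and set
\[
\Sigma=\{(x,\xi)\in X\times\Fg\;:\;\mu(x)=0,\ \xi\cdot x=0\}.
\]

Suppose that $\xi\cdot x\neq0$. Then there is a function $u$ on $X$ with $\{u,\mu_{\xi}\}(x)\neq0$. The local analytic flow of the vector field $\{u,-\}$ identifies a neighbourhood of $(x,\xi)$ in $X\times\Fg$ with the product of a level set of $f$ and a disc, with $f$ as coordinate on the disc. The flow preserves the symplectic leaves. So $\pi^*\CF$ is constant along the discs, and has no vanishing cycles at $(x,\xi)$. Hence $\varphi(\CF)$ is supported on $\Sigma$.

Let $(x,\xi)\in\Sigma$ have closed orbit. Lemma \ref{automorphisms}, with $\rho$ the projection, gives a torus $A$ with $\xi\in\Lie A$ for which (T1) and (T2) hold. On each leaf $Z$, the differential of $\mu_{\xi}|_Z$ vanishes along $Z^A$. There are finitely many leaves, so $\mu_{\xi}$ takes finitely many values on $X^A$. It therefore vanishes on the connected component of $X^A$ containing $x$. On this component the constant map with value $\xi$ is a cosection. This proves (T3), so $\Sigma$ is toral.

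Finally, the intersection complex of $X$ is preserved by local analytic automorphisms, and so it is locally constant on the leaves.
\end{proof}

The assumption on the number of leaves cannot simply be dropped. For the zero Poisson bracket and the trivial action of a torus, every morphism $X\to\Fg^*$ is a moment map.

\subsection{Semistable coherent sheaves on surfaces}
Let $S$ and $\FM$ be as in example (1) of the introduction. By Serre duality, $\FS$ is the stack of pairs $(E,\eta)$ with $E$ in $\FM$ and $\eta\colon E\to E\otimes\omega_S$. It is an open substack of the stack of compactly supported coherent sheaves on the threefold $\Tot(\omega_S)$.

\begin{theorem}\label{surfaces}
If \textup{(a)} and \textup{(b)} hold, then $\FM$ has toral obstructions. In particular $p_!\uQ_{\FM}$ is pure.
\end{theorem}
\begin{proof}
Let $z=(E,\eta)$ be a closed point of $\FS$. Let $\mathscr{A}$ be the Abelian category of semistable sheaves with the same reduced Hilbert polynomial as $E$, and with set-theoretic support contained in that of $E$. Let $\mathscr{A}_0\subset\mathscr{A}$ consist of the sheaves on whose support $\omega_S$ is numerically trivial. This is a Serre subcategory, and tensoring with $\omega_S$ is an autoequivalence of it.

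We claim that for $F\in\mathscr{A}$, the image $J$ of any nonzero morphism $F\to F\otimes\omega_S$ lies in $\mathscr{A}_0$. The kernel then lies in $\mathscr{A}$. The claim is clear in dimension zero. In dimension two, (a) implies that $\omega_S$ either is numerically trivial or has negative degree. In the first case $\mathscr{A}_0=\mathscr{A}$, and in the second there is no such morphism.

In dimension one, let $\tau$ denote the slope, that is, the Euler characteristic divided by the degree of the support cycle. The sheaf $J$ is a quotient of $F$, and $J\otimes\omega_S^{-1}$ is a subsheaf of $F$. So
\[
\tau(J)\geq\tau(F)\geq\tau(J\otimes\omega_S^{-1})\geq\tau(J),
\]
where the last inequality follows from (a) and Riemann--Roch. Equality holds throughout. Hence $J\in\mathscr{A}$, and $\omega_S$ has degree zero on every component of the support of $J$. This proves the claim.

Any filtration of $E$ by $\eta$-stable subobjects in $\mathscr{A}$ degenerates $z$ to the associated graded pair. Since $z$ is closed, it is a direct sum of pairs $(F,\eta_F)$ with no proper nonzero $\eta_F$-stable subobject in $\mathscr{A}$. For such a pair, the kernel of $\eta_F$ is $F$ or zero. In the first case $F$ is stable. In the second, $F\in\mathscr{A}_0$ and $\eta_F$ is an isomorphism. The socle of $F$ is then $\eta_F$-stable, so $F$ is polystable. Thus $E$ is polystable, which is (T1).

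The summands of the second kind add up to an invariant summand of $E$. By (b), there is a trivialisation $\theta$ of $\omega_S$ on an open set $S'$ containing its support. For each such summand $F$, an eigenspace of the automorphism $\theta^{-1}\eta_F$ is an $\eta_F$-stable subobject, so this automorphism is a scalar. We obtain
\[
(E,\eta)=\bigoplus_{c\in\BC}(E_c,\,c\,\theta),
\]
where $E_c$ is supported in $S'$ for $c\neq0$.

Let $A$ be the torus that scales the nonzero $E_c$ independently. The sheaves on $\Tot(\omega_S)$ corresponding to distinct values of $c$ have disjoint supports, so there are no extensions between them. This gives (T2). Near $E$, the stack $\FM^A$ parametrises tuples $(E'_c)$ with $E'_c$ supported in $S'$ for $c\neq0$. The same formula $\bigoplus_c c\,\theta$ defines a section of $\FS$ there. This gives (T3).
\end{proof}

\begin{corollary}\label{global_surface}
Let $S$ be projective, and let $\FM$ be the stack of semistable sheaves with a fixed Chern character. If \textup{(a)} and \textup{(b)} hold, then $\HBM(\FM,\BQ)$ is pure. They hold for every polarisation in the following cases.
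\begin{enumerate}
\item The line bundle $\omega_S^{-1}$ is nef and big.
\item The surface is bielliptic, and the rank is positive and smaller than the order of $\omega_S$.
\end{enumerate}
\end{corollary}
\begin{proof}
The moduli space is projective, so Corollary \ref{stack_purity} applies. Condition (a) is clear in both cases. If there is an invariant sheaf of rank $r'$, taking determinants shows that $\omega_S^{r'}$ is trivial. So in case (2) there is no nonzero invariant summand.

In case (1), an invariant summand has rank zero. By Riemann--Roch its support consists of points or of curves on which $\omega_S$ has degree zero. The support therefore has finite image in the anticanonical model. The bundle $\omega_S$ is pulled back from this projective model, and a line bundle on it is trivial on a neighbourhood of any finite set.
\end{proof}

For del Pezzo surfaces the conclusion is in \cite{Ki24}. The new stacks in case (1) are those of one-dimensional sheaves whose supports contain both $(-2)$-curves and other components.

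\subsection{Failure of purity}
Assume that $\omega_S$ has finite order $m>1$. Let $\nu\colon\tilde S\to S$ be the associated cyclic \'etale cover, with the pulled back polarisation, and let $\iota$ generate its Galois group. The canonical bundle of $\tilde S$ is trivial.

\begin{proposition}\label{failure}
Let $F$ be a compactly supported stable sheaf on $\tilde S$ whose $m$ Galois conjugates are pairwise non-isomorphic. Suppose that $E'=\nu_*F$ is a summand of a polystable sheaf $E$ in $\FM$, and that
\[
\delta=\chi(F,F)-\chi(E',E')
\]
is positive and even. Then $p_!\uQ_{\FM}$ is not pure.
\end{proposition}
\begin{proof}
The sheaf $\nu^*E'$ is the sum of the conjugates of $F$, so it has no proper nonzero Galois-stable subobject with the same reduced Hilbert polynomial. Hence $E'$ is stable. It is also invariant, so $\Ext^2(E',E')\cong\BC$. Near $E'$, the stack $\FM'$ of sheaves with the class of $E'$ is therefore modelled on $\{h=0\}\times\mathrm{B}\BC^*$. Here $h$ is a function on a smooth variety of dimension $\dim\Ext^1(E',E')$.

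In this chart, the complement of the zero section in the cone of obstructions is
\[
\{h=0,\ dh=0\}\times\BC^*\times\mathrm{B}\BC^*.
\]
The complement of the zero section in $\Tot(\omega_S)$ is $(\tilde S\times\BC^*)/\langle\iota\rangle$, where $\iota$ acts freely on $\BC^*$. A pair $(E',\eta)$ with $\eta\neq0$ corresponds to the sheaf $F$ placed on a fibre $\tilde S\times\{c\}$. The tangent space to its deformations is $\Ext^1(F,F)\oplus\BC$. These deformations are unobstructed, because $F$ is a smooth point of its moduli space and $c$ can be varied freely.

It follows that the scheme $\{h=0,\ dh=0\}$ is smooth of dimension $\dim\Ext^1(F,F)$ at $E'$. Its tangent space is the kernel of the Hessian of $h$, and its codimension is $\delta$. By the Morse--Bott lemma, $h=t_1^2+\cdots+t_{\delta}^2$ in suitable analytic coordinates.

The constant sheaf of a hypersurface is a shifted perverse sheaf. If it is pure, it is self-dual up to a shift and twist, and so the hypersurface is a rational homology manifold. But the link of the quadric cone in $\BC^{\delta}$ is the Stiefel manifold of two-frames in $\BR^{\delta}$. For even $\delta\geq2$ this has the rational cohomology of $S^{\delta-2}\times S^{\delta-1}$. So the direct image of $\BD\uQ_{\FM'}$ to the moduli space is not pure at $E'$.

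Now write $E=E'\oplus E''$, and suppose that $p_*\BD\uQ_{\FM}$ is pure. In a chart at $E$, let $\lambda$ be the cocharacter that scales $E'$. The fixed chart models the product $\FM'\times\FM''$ of the moduli stacks near $(E',E'')$. Its good moduli space is finite over that of the chart, and finite direct images are exact and faithful. By Lemmas \ref{groups}(1) and \ref{localisation}(2), the direct image of $\BD\uQ_{\FM'\times\FM''}$ is pure near $(E',E'')$. It is the external product of two nonzero complexes with weights $\geq0$, so both factors are pure. This is a contradiction.
\end{proof}

Global purity can also fail when (b) is dropped.

\begin{example}\label{nodal}
Let $S$ be an Enriques surface with an elliptic fibration, one of whose half-fibres is an irreducible nodal curve $D$. This curve does not move. The rank one torsion-free sheaves on $D$ with Euler characteristic one therefore form a connected component of the stack of semistable sheaves on $S$. The reduction of this component is $D\times\mathrm{B}\BC^*$. Since $\HO^1(D,\BQ)$ is nonzero of weight zero, its Borel--Moore homology is not pure. In particular, the numerical hypothesis in the last theorem of \cite[\S7.3]{Da21} has to be supplemented by the support condition used in its proof.
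\end{example}

\subsection{Twisted Higgs bundles}\label{sec:Higgs}
By the spectral correspondence, $\FM^L_{r,d}$ is a stack of semistable one-dimensional sheaves on $S=\Tot(L)$. The bundle $\omega_S$ is the pullback of $\epsilon=\omega_C\otimes L^{-1}$, which has degree zero. So (a) holds.

\begin{proof}[Proof of Theorem \ref{thmD}(1)]
If $m=1$, then (b) holds trivially. In general, let $r'$ be the rank of a nonzero invariant summand of a polystable Higgs bundle. Taking determinants shows that $\epsilon^{r'}$ is trivial, and comparing slopes shows that $r_0$ divides $r'$. So if $\lcm(m,r_0)>r$ there is no such summand, and (b) holds again. In both cases Theorem \ref{surfaces} gives purity.

Suppose instead that $m>1$ and $r'=\lcm(m,r_0)\leq r$. Then $\tilde S=T^*\tilde C$, where $\tilde C\to C$ is the \'etale cover defined by $\epsilon$. Let $F$ be a stable vector bundle on $\tilde C$ of rank $r'/m$ and degree $r'd/r$, with zero Higgs field. Since $g\geq2$, every nontrivial deck transformation acts nontrivially on the Jacobian of $\tilde C$. After twisting $F$ by a general line bundle of degree zero, its conjugates therefore have distinct determinants.

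Adding to $\nu_*F$ a polystable bundle of rank $r-r'$ and slope $d/r$ gives a polystable point of $\FM^L_{r,d}$. The number
\[
\delta=(2g-2)\Big(r'^2-\frac{r'^2}{m}\Big)
\]
is positive and even. By Proposition \ref{failure}, $p_!\uQ_{\FM}$ is not pure.
\end{proof}

\begin{corollary}\label{global_Higgs}
If $\lcm(m,r_0)>r$, then $\HBM(\FM^L_{r,d},\BQ)$ is pure.
\end{corollary}
\begin{proof}
We have just seen that $\FM^L_{r,d}$ has toral obstructions. The Hitchin map to $\bigoplus_{l=1}^r\HO^0(C,L^l)$ is proper \cite{Ni91}, and is equivariant for the action that scales the Higgs field. So Corollary \ref{stack_purity}(2) applies.
\end{proof}

\subsection{Enriques and bielliptic surfaces}\label{sec:Enriques}

\begin{proof}[Proof of Theorem \ref{thmD}(2)]
If there is no nonzero invariant summand, Theorem \ref{surfaces} applies. Otherwise, some polystable sheaf in $\FM$ has a summand
\[
E'=\bigoplus_{l=0}^{k-1}P\otimes\omega_S^l,
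\]
where $P$ is stable and $k\geq1$ is minimal with $P\otimes\omega_S^k\cong P$. The sheaf $\nu^*P$ is polystable. Its endomorphism algebra $\bigoplus_{l=0}^{m-1}\Hom(P,P\otimes\omega_S^l)$ has dimension $m/k$ and is generated by one element. So $\nu^*P$ is a sum of $m/k$ distinct stable sheaves. Their direct images are nonzero and invariant, and add up to $E'^{\oplus m/k}$. Hence $E'\cong\nu_*F$ for a stable sheaf $F$ on the K3 or Abelian surface $\tilde S$.

We may assume that the conjugates of $F$ are distinct. Indeed, every nontrivial deck transformation multiplies the symplectic form on the moduli space of stable sheaves by a nontrivial root of unity. Its fixed locus is therefore isotropic. If $F$ is not rigid, we replace it by a general small deformation. If $F$ is rigid, then $S$ is an Enriques surface, and $\iota^*F\cong F$ would give $\chi(E',E')=4$, contrary to our assumption.

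It remains to check that $\delta$ is positive and even. Let $w$ be the Mukai vector of $F$, so that $w^2=-\chi(F,F)$ and
\[
\delta=-\chi(E',E')-w^2=\sum_{l=1}^{m-1}w\cdot\iota^lw.
\]
If $w^2\leq0$, the first expression shows that $\delta>0$. Suppose that $w^2>0$. The class $w-\iota^lw$ has zero Hilbert polynomial, so it has non-positive square by the Hodge index theorem. Thus $w\cdot\iota^lw\geq w^2$, and again $\delta>0$.

The number $w^2$ is even. The intersection form on $S$ is even, so Riemann--Roch gives $\chi(E',E')\equiv\operatorname{rk}(E')^2\chi(\CO_S)$ modulo two. The rank of $E'$ is even in the Enriques case, and $\chi(\CO_S)=0$ in the bielliptic case. Hence $\delta$ is even, and Proposition \ref{failure} applies.
\end{proof}

\end{document}
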